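\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Pion exchange and the near threshold enhancement of the
{\boldmath $p\bar p$} mass spectrum in $J/\Psi$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study what the $p\bar p$ mass spectrum in $J/\Psi\to\gamma p\bar p$ can
reveal when neither the short-range $N\bar N$ interaction nor the production
mechanism is known. For one channel and forces of strictly finite range, any
quasi-bound state can be turned into a virtual state without changing the
spectrum or the annihilation cross section, and without violating causality.
We show that one-pion exchange removes this ambiguity. It gives the spectrum a
branch point 5~MeV below threshold, and the change of the spectrum around that
point yields the complex elastic $S$-matrix element in closed form. With
annihilation, the Coulomb force and the $n\bar n$ threshold included, one exact
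spectrum determines the whole $^1S_0$ scattering matrix, its poles, and the
isospin content of the production amplitude. For a definite isospin we derive a
dispersion relation between the line shapes above and below threshold, and sum
rules with a bounded remainder. No fit to data is made.
\end{abstract}

\maketitle

\section{Introduction}

The $p\bar p$ invariant mass spectrum of the decay $J/\Psi\to\gamma p\bar p$ is
strongly enhanced at threshold. The effect was discovered by the BES
Collaboration~\cite{Bai} and later assigned the quantum numbers
$0^{-+}$~\cite{BES12}, so that the pair is in the $^1S_0$ wave. Whether it
signals an $N\bar N$ bound state is still open.

Early studies attributed the enhancement to the final state interaction
(FSI)~\cite{Kerbikov,Bugg,Zou}. Sibirtsev et al.~\cite{Sibirtsev} reproduced it
in the Watson-Migdal approach with the isospin $I=1$ amplitude of the J\"ulich
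model, which has no bound state close to threshold. They also identified what
prevents a firm conclusion. Too little is known about the low-energy
interaction, about the production mechanism, and hence about the isospin of the
pair.

Later work has improved the dynamics but has met the same obstacles. Kang et
al.~\cite{Kang} found that the J\"ulich model no longer describes the data once
the Watson-Migdal factor is replaced by the Jost function. Their refitted chiral
potential has an $I=1$ bound state at $(-36.9-i\,47.2)$~MeV, which moves to
$(-14.8-i\,39.7)$~MeV for another isospin mixture; see also Ref.~\cite{Dai}. The
Paris potential points to an $I=0$ state~\cite{Loiseau}, while a fit with
contact interactions ascribes the enhancement to a virtual state~\cite{Niu}.
These analyses, like the recent coupled-channel study of $e^+e^-$
annihilation~\cite{Ji}, adopt a specific interaction and a specific source. In
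the related $\Lambda\bar\Lambda$ system the extracted poles likewise depend
strongly on such choices~\cite{Wan}.

The closest model-independent method is the dispersion integral of Gasparyan et
al.~\cite{Gasparyan}, which builds on an idea of Geshkenbein and extracts a
scattering length from a mass spectrum. It requires elastic scattering, the
absence of bound states and a slowly varying source. The first condition fails
for $N\bar N$, and the other two are the very points in dispute.

In the present paper we do without all three. We use the one part of the strong
$N\bar N$ force that is known, one-pion exchange. It is an old result that the
nearest left-hand cut of a partial wave is given by the Born
term~\cite{Martin,Cornille}, and that a production amplitude inherits this cut
on the unphysical sheet~\cite{Blankenbecler}. The cut has recently been built
into effective-range expansions of scattering amplitudes~\cite{Du,Wu}. The new
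point here is that it makes the \emph{modulus} of a production amplitude carry
the complete scattering information, for any short-range interaction and any
short-range source.

Section~II states our assumptions and isolates the pion singularities. In
Sect.~III we introduce the decay rate and prove that without these singularities
the spectrum cannot identify a bound state. Section~IV contains the
reconstruction formula, the uniqueness and stability statements, and the sum
rules. The size of the effect and the limits of the method are discussed in
Sect.~V.

\section{Nucleon-antinucleon scattering and the pion cut}

We consider the coupled $^1S_0$ channels $p\bar p$ and $n\bar n$, labelled
$a=p,n$, in nonrelativistic kinematics with reduced mass $m/2$. For an excess
energy $E=M(p\bar p)-2m_p$ the momenta are given by $k^2\equiv k_p^2=mE$ and
$k_n^2=k^2-\Delta^2$, with $\Delta=49.3$~MeV. Beyond some radius $R$ the
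two-component radial wave function satisfies
\begin{gather}
u''+\left[Q^2-U_C(r)-U(r)\right]u=0, \label{schr}\\
U=U^\pi+U^{(2)},\qquad U^\pi_{ab}=g_{ab}\,\frac{e^{-\mu_{ab}r}}{r},
\end{gather}
where $Q^2={\rm diag}(k_p^2,k_n^2)$ and $U_C={\rm diag}(-m\alpha/r,0)$. The
masses $\mu_{pp}=\mu_{nn}=\mu_0$ and $\mu_{pn}=\mu_\pm$ are those of the neutral
and charged pions. Up to small isospin-breaking factors,
$g_{pp}=g_{nn}=-mf^2$ and $|g_{pn}|=2mf^2$ with $f^2\approx0.075$. The sign of
$g_{pn}$ fixes the phase convention for $n\bar n$. The remainder $U^{(2)}$ is an
unknown complex symmetric matrix bounded by ${\rm const}\cdot e^{-2\mu_0r}$.

Everything inside $R$, including the decay vertex, is summarized by the
$R$-matrix boundary condition~\cite{Lane}
\begin{equation}
u(R)-{\cal R}(E)\,u'(R)=s(E). \label{bc}
\end{equation}
The complex symmetric matrix $\cal R$ and the source vector $s$ are arbitrary.
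They may describe nonlocal forces, annihilation, mesonic doorway resonances and
any isospin mixture. We assume that they are meromorphic in a narrow strip about
the real $E$ axis, from below $-\mu_0^2/4m=-4.9$~MeV up to the energies of the
data used. Thus no relevant mesonic threshold lies in this range.

For $U=0$ the outgoing and incoming waves are $h_n^\pm=e^{\pm ik_nr}$ and the
Whittaker functions
\begin{equation}
h_p^\pm=e^{\pi\gamma/2}\,W_{\mp i\gamma,1/2}(\mp2ikr)
\simeq e^{\pm ikr}(2kr)^{\mp i\gamma}, \label{whit}
\end{equation}
with $\gamma=-m\alpha/2k$. The asymptotic form holds for
$|\arg(\mp2ikr)|<3\pi/2$~\cite{DLMF}. We work in the strip
$\kappa_n\equiv|{\rm Im}\,k_n|<\mu_0$ of the $k$ plane, cut along real
$k\le\Delta$. Here $|{\rm Im}\,k|\le\kappa_n$, and the two imaginary parts have
the same sign. Each half of the strip is understood to include a neighborhood of
the real interval $k>\Delta$.

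Let $({\cal G}v)(r)=\int_r^\infty G(r,r')U(r')v(r')\,dr'$, where $G$ is diagonal
with entries
\begin{equation}
G_a=\frac{h_a^-(r)h_a^+(r')-h_a^+(r)h_a^-(r')}{2ik_a}.
\end{equation}
For every $\delta>0$ we have
$|G|\le{\rm const}\cdot e^{\kappa_n(r'-r)+2\delta r'}$, locally uniformly in
$k$. Call $v$ \emph{tame} if $|v|\le{\rm const}\cdot e^{\beta r}$ with
$\beta<\mu_0-\kappa_n$. Then $e^{\kappa_nr}{\cal G}v$ is bounded, and each
further application of $\cal G$ adds a Volterra integration with the integrable
kernel ${\rm const}\cdot e^{(2\delta-\mu_0)r'}$. Hence $(1-{\cal G})^{-1}v$
converges like an exponential series, and it is analytic in $k$ if $v$ is. The
Jost solutions are the matrices $f^\pm=(1-{\cal G})^{-1}h^\pm$, with
$h^\pm={\rm diag}(h_p^\pm,h_n^\pm)$. It follows that $f^+$ is analytic in the
upper half of the strip and $f^-$ in the lower half.

To continue $f^+$ downwards we write $f^+=h^++(1-{\cal G})^{-1}{\cal G}h^+$ and
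\begin{align}
({\cal G}h^+)_{ab}={}&h_a^-I_{ab}
-\frac{h_a^-}{2ik_a}\int_R^r h_a^+U^\pi_{ab}h_b^+ \nonumber\\
&+\frac{h_a^-}{2ik_a}\int_r^\infty h_a^+U^{(2)}_{ab}h_b^+ \nonumber\\
&-\frac{h_a^+}{2ik_a}\int_r^\infty h_a^-U_{ab}h_b^+, \label{split}
\end{align}
where
\begin{equation}
I_{ab}(k)=\frac{g_{ab}}{2ik_a}\int_R^\infty h_a^+h_b^+\,
e^{-\mu_{ab}r}\,\frac{dr}{r}. \label{Iab}
\end{equation}
Since $\kappa_n<\mu_0$, the last three terms of Eq.~(\ref{split}) converge in
the whole lower half of the strip. They grow more slowly than any exponential,
so they are tame. Therefore
\begin{equation}
f^+=\tilde f+f^-I, \label{dec}
\end{equation}
with $\tilde f$ and $f^-$ analytic there. All singularities of $f^+$ are in the
known matrix $I$.

The integrand of $I_{ab}$ behaves as $e^{-\lambda_{ab}r}r^{-1-\nu_{ab}}$, where
$\lambda_{ab}=\mu_{ab}-i(k_a+k_b)$, $\nu_{pp}=2i\gamma$, $\nu_{pn}=i\gamma$ and
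$\nu_{nn}=0$. We continue it by moving the path along $|r|=R$ to a ray
$\arg r=\theta$ such that
\begin{equation}
|\theta+\arg\lambda_{ab}|<\frac{\pi}{2},\qquad -\pi<\theta+\arg k<2\pi .
\label{rays}
\end{equation}
The second condition is the sector of Eq.~(\ref{whit}). In the fourth quadrant
$-\pi<\arg\lambda_{ab}<0$, and $\theta=-\arg\lambda_{ab}$ is allowed. Thus
$I_{ab}$ is analytic there and up to the negative imaginary axis, except where
$\lambda_{ab}=0$. This happens at three distinct points,
\begin{align}
pp:&\quad k=k_\pi\equiv-i\mu_0/2=-67.5\,i\ {\rm MeV},\nonumber\\
pn:&\quad k=-i(\mu_\pm^2-\Delta^2)/2\mu_\pm=-61.1\,i\ {\rm MeV},\nonumber\\
nn:&\quad k=-i(\mu_0^2/4-\Delta^2)^{1/2}=-46.1\,i\ {\rm MeV}.
\end{align}

Near these points Eq.~(\ref{rays}) permits $\theta\to\theta+2\pi$, which
corresponds to one clockwise turn of $k$. The turn changes $I_{ab}$ by
\begin{equation}
t_{ab}(k)=\frac{g_{ab}}{2ik_a}\int_{\cal H} h_a^+h_b^+\,
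e^{-\mu_{ab}r}\,\frac{dr}{r}, \label{tab}
\end{equation}
where $\cal H$ comes in along $\arg r=\theta$ and leaves along $\theta+2\pi$.
Without the Coulomb force the integral is a residue and $t_{ab}=\pi g_{ab}/k_a$.
This value is exact for $t_{nn}$, on every turn. In general, rescaling $r$ by
$1/\lambda_{ab}$ and using Hankel's formula gives, for $\lambda_{ab}\to0^+$,
\begin{equation}
t_{ab}\simeq\frac{g_{ab}}{2ik_a}\Big(\frac{\lambda_{ab}}{2k}\Big)^{\nu_{ab}}
\big(e^{-2\pi i\nu_{ab}}-1\big)\,\Gamma(-\nu_{ab}). \label{tas}
\end{equation}
At the branch points $\nu_{pp}=2m\alpha/\mu_0=0.10$ and $\nu_{pn}=0.056$, so no
$t_{ab}$ vanishes identically. Moreover, $t_{pp}$ extends through the fourth
quadrant to the real axis. Indeed $0<\arg(k-k_\pi)-\arg k<\pi$ there, and both
rays of $\cal H$ satisfy Eq.~(\ref{rays}) for $\theta$ slightly below
$-\arg k$.

\section{Decay rate and FSI effects}

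Define the Jost matrices $J^\pm=f^\pm(R)-{\cal R}f^{\pm\prime}(R)$. The decay is
described by the outgoing solution $u=f^+A$ of Eq.~(\ref{bc}), and scattering by
$u=f^--f^+S$ with $s=0$. Hence
\begin{equation}
A=(J^+)^{-1}s,\qquad S=(J^+)^{-1}J^-. \label{AS}
\end{equation}
In this normalization $S_{pp}$ includes the Coulomb phase, and the symmetry of
$U$ and $\cal R$ implies $k_pS_{pn}=k_nS_{np}$. Annihilation means that
$|S_{pp}|\le1$ for physical $k$. We exclude the degenerate cases in which $A_p$
or $\det J^\pm$ vanishes identically.

The $^1S_0$ part of the decay rate is
\begin{equation}
\frac{d\Gamma}{dM}\propto(m_{J/\Psi}^2-M^2)\,k\,L(k),\qquad L=|A_p|^2 .
\end{equation}
The line shape is continued to complex $k$ as $L=A_p\bar A_p$, with
$\bar A_p(k)=A_p(k^*)^*$. The factor $\bar A_p$ is meromorphic in the lower half
of the strip, because $f^+$ is analytic in the upper half.

Let us first see what $L$ can tell us without pion exchange. Take a single
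channel with $U=U_C=0$ for $r>R$, so that $J^+=e^{ikR}(1-ik{\cal R})$. Causality
and absorption are then expressed by Wigner's condition that $\cal R$ is
analytic with ${\rm Im}\,{\cal R}\ge0$ for ${\rm Im}\,E>0$~\cite{Lane}. In the
scattering length approximation it is familiar that the sign of ${\rm Re}\,a$
drops out of the spectrum. For real potentials of finite range, the exchange of
bound and virtual states at fixed $|J^+|$ was studied in Ref.~\cite{Aktosun}.
The following statement covers all absorptive interactions of finite range.

\medskip\noindent{\bf (A)} \emph{Let $S$ have a pole at $k_0$ with
$\kappa_0={\rm Im}\,k_0>0$. There is another causal, absorptive interaction of
the same range, with a corresponding source, for which}
\begin{equation}
\hat A=A\,\frac{k-k_0}{k-k_0^*},\qquad
\hat S=S\,\frac{(k-k_0)(k+k_0^*)}{(k-k_0^*)(k+k_0)}. \label{mirror}
\end{equation}
\emph{The quasi-bound state has become a virtual state at $k_0^*$, while $L$ and
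$|S|$ are unchanged at all physical energies.}
\medskip

To prove this, put ${\cal D}=|k_0|^2-k^2-2\kappa_0k^2{\cal R}$ and
\begin{equation}
\hat{\cal R}=\frac{(|k_0|^2-k^2){\cal R}+2\kappa_0}{\cal D},\qquad
\hat s=\frac{k_0^2-k^2}{\cal D}\,s .
\end{equation}
Multiplying out gives
$1-ik\hat{\cal R}=-(k-k_0^*)(k+k_0)(1-ik{\cal R})/{\cal D}$, and
Eq.~(\ref{mirror}) follows. For ${\rm Im}\,k^2>0$ the M\"obius map
${\cal R}\mapsto\hat{\cal R}$ has its pole at
${\cal R}=(|k_0|^2/k^2-1)/2\kappa_0$, in the lower half plane. For real $\cal R$
it gives
\begin{equation}
{\rm Im}\,\hat{\cal R}=2\kappa_0\,{\rm Im}\,k^2\;
\frac{|1-ik_0{\cal R}|^2}{|{\cal D}|^2}\ge0 .
\end{equation}
By the minimum principle it maps the upper half plane into itself, so
$\hat{\cal R}$ satisfies Wigner's condition. In this class of models, therefore,
no improvement of the spectrum or of the annihilation cross section can
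establish a bound state.

\section{Results}

We now return to the full problem. Let $L^{\rm II}(k)$ be the function obtained
by continuing $L$ through the fourth quadrant to $k_\pi$, once clockwise around
it, and back.

\medskip\noindent{\bf (B)} \emph{For every short-range interaction and every
source,}
\begin{equation}
S_{pp}(k)=\frac{1}{t_{pp}(k)}\left[\frac{L(k)}{L^{\rm II}(k)}-1\right].
\label{main}
\end{equation}

Denote the columns of $J^\pm$ by $j_p^\pm$ and $j_n^\pm$. Near $k_\pi$ only
$I_{pp}$ is singular. By Eq.~(\ref{dec}), $j_n^+$ is meromorphic there and
$j_p^+=\tilde\jmath+I_{pp}\,j_p^-$ with meromorphic $\tilde\jmath$ and $j_p^-$.
Cramer's rule gives
\begin{gather}
A_p=\frac{\det(s,j_n^+)}{\det J^+},\qquad
S_{pp}=\frac{\det(j_p^-,j_n^+)}{\det J^+},\nonumber\\
\det J^+=\det(\tilde\jmath,j_n^+)+I_{pp}\det(j_p^-,j_n^+).
\end{gather}
Dividing $1/A_p$ by the meromorphic factor $\bar A_p$ we obtain
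\begin{equation}
\frac1L=X+I_{pp}Z,\qquad Z=\frac{S_{pp}}{L}, \label{XZ}
\end{equation}
with $X$ and $Z$ meromorphic at $k_\pi$. Thus
$1/L^{\rm II}=1/L+t_{pp}Z$, which is Eq.~(\ref{main}).

The quantities $R$, $\cal R$, $s$ and $U^{(2)}$ have all dropped out, and the
formula gives both the phase shift and the inelasticity. The remaining
amplitudes are fixed as well, even when acceptance and background are unknown.
Let the measured distribution be $N=\Phi L+B$. We assume that $\Phi\not\equiv0$
and $B$ are meromorphic in $k$ wherever $\cal R$ and $s$ are, as is the
polynomial background of Ref.~\cite{Bai}.

\medskip\noindent{\bf (C)} \emph{If two descriptions
$(R,{\cal R},s,U^{(2)},\Phi,B)$ give the same $N(k)$ on an interval above the
$n\bar n$ threshold, they have the same $2\times2$ matrix $S$, the same complex
ratio $A_n/A_p$ and the same background $B$.}
\medskip

We may use the larger of the two radii for both. Equations~(\ref{dec}) and
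(\ref{AS}) show that
\begin{equation}
S^{-1}=I+(\text{meromorphic matrix}) \label{Sinv}
\end{equation}
in the lower half of the strip. Each element of $S^{-1}$ therefore has a branch
point, so no element of $S$ vanishes identically. In particular $Z\not\equiv0$.

Near $k_\pi$ both descriptions have the form $N=B+\Phi/(X+I_{pp}Z)$. Equating
them and clearing denominators gives an equation of degree at most two for
$I_{pp}$, with meromorphic coefficients. A root of a nontrivial equation of this
kind changes after one turn either by zero or by a quantity of order
$\lambda_{pp}^{j/2}$ with integer $j$. This contradicts Eq.~(\ref{tas}), where
the exponent is 0.10. Hence the two expressions coincide as rational functions
of $I_{pp}$, and they have the same value at infinity, pole and residue. So $B$,
$X/Z$ and $\Phi/Z$ agree, and with them $\Phi L$ and
$S_{pp}=1/(X/Z+I_{pp})$.

Next we make $l$ clockwise turns around the $nn$ branch point. With
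$\tau=l\pi g_{nn}/k_n$ and $P_n={\rm diag}(0,1)$, this replaces $J^+$ by
$J^+(1+\tau SP_n)$ and leaves $\bar A_p$ unchanged. Since
$(SP_n)^2=S_{nn}SP_n$, we find
\begin{align}
S_{pp}^{(l)}&=S_{pp}-\frac{\tau S_{pn}S_{np}}{1+\tau S_{nn}},\label{Sl}\\
\frac{L^{(l)}}{L}&=1-\frac{\tau S_{pn}}{1+\tau S_{nn}}\,\frac{A_n}{A_p}.
\label{Ll}
\end{align}
The left-hand sides are already known. Equation~(\ref{Sl}) for $l=1,2$ fixes
$S_{nn}$ and $S_{pn}S_{np}$, and hence $S_{pn}$ up to a sign. If the two
descriptions had opposite signs, Eq.~(\ref{Sinv}) would make $2I_{pn}$
meromorphic, whereas $t_{pn}\not\equiv0$. Finally Eq.~(\ref{Ll}) fixes
$A_n/A_p$. This proves (C).

The ratio $A_n/A_p$ is the isospin content of the decay amplitude. The poles of
$S$ are fixed in every region to which $S$ can be continued. For poles outside
our strip this requires an analytic tail, such as a superposition of Yukawa
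potentials. The spectrum then decides whether a quasi-bound state exists.

The dependence on the data is H\"older continuous under an a priori bound. Take
a bounded, simply connected domain on the Riemann surface of $L$ that contains a
data interval and the second-sheet copy of a point $k$ of that interval. Suppose
that for two descriptions $1/L$ and $1/\hat L$ are analytic and bounded by
$Y_{\max}$ in this domain, and that they differ by at most
$\epsilon\le2Y_{\max}$ on the interval. By the two-constants
theorem~\cite{Ransford} they differ at the second-sheet point by at most
$\epsilon^\omega(2Y_{\max})^{1-\omega}$, where $\omega>0$ is the harmonic
measure of the interval seen from that point. Now
$t_{pp}Z=1/L^{\rm II}-1/L$ and
$S_{pp}-\hat S_{pp}=L[Z-\hat Z+\hat S_{pp}(1/\hat L-1/L)]$. Therefore
\begin{equation}
|S_{pp}-\hat S_{pp}|\le L\left[\epsilon+
\frac{\epsilon+\epsilon^\omega(2Y_{\max})^{1-\omega}}{|t_{pp}|}\right].
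\label{stab}
\end{equation}

The pion term can also be isolated on the real axis. For this purpose we take a
definite isospin and neglect the Coulomb force and the mass differences, as in
Ref.~\cite{Sibirtsev}. The tail is $ge^{-\mu r}/r$, with $g=mf^2$ for $I=1$ and
$g=-3mf^2$ for $I=0$, plus a real superposition of Yukawa terms of mass at least
$2\mu$. For such a tail $f^+$ is analytic in the $k$ plane cut from $-i\mu/2$ to
$-i\infty$~\cite{Martin}, and $f^-(k)=f^+(-k)$.

For data on $0\le k\le K$ we introduce the Chebyshev moments
\begin{equation}
c_j=\frac2\pi\int_0^\pi\frac{\cos j\varphi}{L(K\cos^2\frac{\varphi}{2})}\,
d\varphi ,\qquad j\ge1,
\end{equation}
and define $w(\kappa)$ by $i\kappa=\frac K4(2+w+w^{-1})$ with $|w|>1$.

\medskip\noindent{\bf (D)} \emph{Consider the ellipse with foci $0$ and $K$ that
passes through $\pm i\Lambda$, where $\Lambda>\mu/2$. Let $1/s$ and
${\cal R}/s$ be analytic in and on it, and let $|1/L|\le Y_{\max}$ on it. Then}
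\begin{equation}
\frac{1}{|A(k)|^2}=Y_s(k)+\int_{\mu/2}^{\Lambda}
\frac{\sigma(\kappa)\,d\kappa}{(\kappa^2+k^2)\,|A(i\kappa)|^2} \label{disp}
\end{equation}
\emph{for $0\le k\le K$, with $Y_s$ analytic inside the ellipse. The real weight
$\sigma$ depends only on the tail, and $\sigma=g$ for $\kappa<\mu$. Furthermore}
\begin{gather}
c_j=-\frac2j\int_{\mu/2}^{\Lambda}
\frac{\sigma(\kappa)}{\kappa\,|A(i\kappa)|^2}\,
\frac{d\,{\rm Re}\,w^{-j}}{d\kappa}\,d\kappa+r_j,\nonumber\\
|r_j|\le2Y_{\max}\,|w(\Lambda)|^{-j}. \label{sum}
\end{gather}

To see this, note that the Wronskian of $f^-$ and $f^+$ equals $2ik$ on both
rims of the cut, while $f^-$ is analytic across it. The jump of $f^+$ thus has
zero Wronskian with $f^-$ and is a multiple of it,
\begin{equation}
f^+(-i\kappa+0)-f^+(-i\kappa-0)=\frac{i\pi\sigma(\kappa)}{\kappa}\,f^+(i\kappa).
\end{equation}
The weight is real because $f^+(-k^*)=f^+(k)^*$ for a real tail. For
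$\kappa<\mu$, Eq.~(\ref{dec}) with $t=\pi g/k$ gives $\sigma=g$. Where $\sigma$
is not an integrable function, the integrals are to be read as contour integrals
around the cut.

Since $1/A=J^+/s$, the jump of $1/A$ is $i\pi\sigma/[\kappa A(i\kappa)]$. The
other factor of $L$ is $\bar A(-i\kappa)=A(i\kappa)^*$. Hence the jump of $1/L$
is $i\pi\sigma/[\kappa|A(i\kappa)|^2]$. In Cauchy's formula this cut contributes
the kernel $1/[2\kappa(\kappa-ik)]$, and its mirror image in the upper half
plane contributes the complex conjugate. Their sum is $1/(\kappa^2+k^2)$, and
the integral over the ellipse is $Y_s$. This gives Eq.~(\ref{disp}).

For Eq.~(\ref{sum}) we use
$(\kappa^2+k^2)^{-1}=(2\kappa)^{-1}\partial_\kappa\ln(\kappa^2+k^2)$. With
$k=K\cos^2(\varphi/2)$, the quantity $k-i\kappa$ is a $\varphi$-independent
multiple of $(1-e^{i\varphi}/w)(1-e^{-i\varphi}/w)$. The moments of
$\ln(\kappa^2+k^2)$ are therefore $-(4/j)\,{\rm Re}\,w^{-j}$. The moment of
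$Y_s$ is $r_j=(\pi i)^{-1}\oint L^{-1}w^{-j-1}dw$, taken over the circle of
radius $|w(\Lambda)|$, which is the image of the ellipse. This gives the bound
and proves (D).

In Eq.~(\ref{disp}), $|A(i\kappa)|^2$ is the line shape on the physical sheet
\emph{below} threshold, at $E=-\kappa^2/m$. It is positive, so the leading pion
term has the sign of $g$. Choosing $\Lambda<\mu$ and integrating
Eq.~(\ref{sum}) twice by parts, we get for large $j$
\begin{equation}
c_j=\frac{4g}{j\mu\,|A(i\mu/2)|^2}\,{\rm Re}\,w_\pi^{-j}
+O\big(j^{-2}|w_\pi|^{-j}\big), \label{asy}
\end{equation}
where $w_\pi=w(\mu/2)$. The high moments oscillate with a known phase. Their
sign gives the isospin, and their size gives the line shape 5~MeV below
threshold.

\section{Discussion}

Equation~(\ref{disp}) shows how pion exchange defeats the ambiguity (A). The
reflection (\ref{mirror}) leaves the left-hand side unchanged, but it multiplies
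the integrand by $|i\kappa-k_0^*|^2/|i\kappa-k_0|^2>1$. The first pole of
Ref.~\cite{Kang} quoted above lies at $k_0\approx(-104+213\,i)$~MeV, and for it
this factor is 2.9 at $\kappa=\mu/2$. No change of the short-range physics can
make up the difference, since $Y_s$ has no branch point there. The same holds
for a doorway resonance such as the $\pi(1800)$ considered in
Ref.~\cite{Sibirtsev}. A resonance factor in the source cancels in
Eq.~(\ref{main}).

The following estimate of the size of the effect is meant for orientation only.
With the scattering length defined by $S=1-2iak+\dots$, the threshold expansions
are
\begin{align}
|A(0)/A(k)|^2&=1-2k\,{\rm Im}\,a+\dots,\nonumber\\
|A(0)/A(i\kappa)|^2&=1-2\kappa\,{\rm Re}\,a+\dots .
\end{align}
Setting $\sigma=g$ and keeping only the term linear in $\kappa$, the part of
$L(0)/L(k)$ that is singular at the pion point and odd in ${\rm Re}\,a$ is
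\begin{equation}
g\,{\rm Re}\,a\;\ln\left(1+4k^2/\mu^2\right). \label{log}
\end{equation}
Here $g=0.36$~fm$^{-1}$ for $I=1$ and $-1.07$~fm$^{-1}$ for $I=0$.

For $K=\mu/0.45$, i.e.\ excess energies up to 100~MeV, one has
$w_\pi=-1.6+1.2\,i$. The moment $c_4$ is insensitive to any cubic polynomial in
$k$, and Eq.~(\ref{log}) contributes $0.053\,g\,{\rm Re}\,a$ to $L(0)\,c_4$. The
choices ${\rm Re}\,a=\pm1$~fm then differ by about 0.04 for $I=1$ and 0.11 for
$I=0$. The BESIII sample of $10^{10}$ $J/\Psi$ decays~\cite{BES22}, with the
branching fraction and acceptance of Ref.~\cite{Bai}, corresponds to about
$1.6\times10^5$ events in the peak. This suggests a statistical error of order
$10^{-2}$ on $L(0)\,c_4$. The effect may thus be within reach, although the
estimate omits $r_4$, higher orders in $g$, isospin breaking and all systematic
errors.

Several limitations should be kept in mind. Statements (B) and (C) concern an
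exactly known spectrum. The exponent $\omega$ in Eq.~(\ref{stab}) is expected to
be small, so finite data will constrain the averages in Eq.~(\ref{sum}) much
better than $S$ point by point. Higher partial waves have pion cuts of their own
and must be removed by an angular analysis; they cannot be included in $B$. We
have also omitted relativistic corrections and electromagnetic effects other
than the Coulomb force. Finally, the lowest mass bins carry much of the
sensitivity. A fit should therefore use Eqs.~(\ref{schr})--(\ref{bc}) with
physical masses and flexible functions $\cal R$ and $s$, rather than the
simplified setting of (D).

\section{Conclusion}

We have examined whether the $p\bar p$ enhancement in
$J/\Psi\to\gamma p\bar p$ can be interpreted without a model for the short-range
interaction or the production mechanism. For one channel with forces of strictly
finite range it cannot. Every quasi-bound state then has a causal virtual
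partner with the same spectrum and the same annihilation cross section.

With one-pion exchange it can. The spectrum gives the elastic $S$-matrix element
through Eq.~(\ref{main}), in the presence of annihilation, bound states, the
Coulomb force and the $n\bar n$ channel. It also fixes the rest of the $^1S_0$
scattering matrix and the isospin content of the decay amplitude, even for an
unknown analytic acceptance and background. The unknowns that limited
Ref.~\cite{Sibirtsev} and its successors are thus determined, in principle, by
the spectrum itself.

Our results do not say whether the $N\bar N$ bound state exists, since we have
analyzed no data. They identify the term in the spectrum that carries the
answer. A finely binned measurement of the $0^{-+}$ intensity in the full BESIII
sample would show whether this term can be resolved.

\begin{thebibliography}{99}
\bibitem{Bai} J.~Z. Bai et al. (BES), Phys. Rev. Lett. {\bf 91}, 022001 (2003).
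\bibitem{BES12} M. Ablikim et al. (BESIII), Phys. Rev. Lett. {\bf 108}, 112003
(2012).
\bibitem{Kerbikov} B. Kerbikov, A. Stavinsky, and V. Fedotov, Phys. Rev. C
{\bf 69}, 055205 (2004).
\bibitem{Bugg} D.~V. Bugg, Phys. Lett. B {\bf 598}, 8 (2004).
\bibitem{Zou} B.~S. Zou and H.~C. Chiang, Phys. Rev. D {\bf 69}, 034004 (2004).
\bibitem{Sibirtsev} A. Sibirtsev, J. Haidenbauer, S. Krewald, U.-G. Mei{\ss}ner,
and A.~W. Thomas, Phys. Rev. D {\bf 71}, 054010 (2005).
\bibitem{Kang} X.-W. Kang, J. Haidenbauer, and U.-G. Mei{\ss}ner, Phys. Rev. D
{\bf 91}, 074003 (2015).
\bibitem{Dai} L.-Y. Dai, J. Haidenbauer, and U.-G. Mei{\ss}ner,
arXiv:1804.07077.
\bibitem{Loiseau} B. Loiseau and S. Wycech, arXiv:hep-ph/0501112.
\bibitem{Niu} P.-Y. Niu, Z.-Y. Zhang, Y.-Y. Li, Q. Wang, and Q. Zhao,
arXiv:2408.14876.
\bibitem{Ji} T. Ji and U.-G. Mei{\ss}ner, arXiv:2607.06168.
\bibitem{Wan} B.-D. Wan and S.-Q. Zhang, arXiv:2609.21557.
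\bibitem{Gasparyan} A. Gasparyan, J. Haidenbauer, C. Hanhart, and J. Speth,
arXiv:hep-ph/0311116; A. Gasparyan, J. Haidenbauer, and C. Hanhart,
arXiv:nucl-th/0506067.
\bibitem{Martin} A. Martin, Nuovo Cim. {\bf 14}, 403 (1959); V. de Alfaro and
T. Regge, {\it Potential Scattering} (North-Holland, Amsterdam, 1965).
\bibitem{Cornille} H. Cornille and A. Martin, Nuovo Cim. {\bf 26}, 298 (1962).
\bibitem{Blankenbecler} R. Blankenbecler, M.~L. Goldberger, S.~W. MacDowell, and
S.~B. Treiman, Phys. Rev. {\bf 123}, 692 (1961).
\bibitem{Du} M.-L. Du, F.-K. Guo, and B. Wu, arXiv:2408.09375.
\bibitem{Wu} B. Wu, W.-J. Wang, M.-L. Du, F.-K. Guo, and H.-J. Jing,
arXiv:2610.32139.
\bibitem{Lane} A.~M. Lane and R.~G. Thomas, Rev. Mod. Phys. {\bf 30}, 257
(1958).
\bibitem{DLMF} {\it NIST Digital Library of Mathematical Functions},
Sect.~13.19.
\bibitem{Aktosun} T. Aktosun, P. Sacks, and M. Unlu, arXiv:1409.5819.
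\bibitem{Ransford} T. Ransford, {\it Potential Theory in the Complex Plane}
(Cambridge University Press, 1995), Sect.~4.3.
\bibitem{BES22} M. Ablikim et al. (BESIII), Chin. Phys. C {\bf 46}, 074001
(2022).
\end{thebibliography}

\end{document}
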